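\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\OO}{\widehat{\mathcal{O}}}

\title[Purity of the commutator map]{Purity of the commutator map and commutators over extension rings}
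\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{13B02, 13A50, 17B20, 20G15, 53D20}

\keywords{commutator, pure subring, commuting variety, moment map}

\begin{document}

\begin{abstract}
  Let $\g$ be a semisimple Lie algebra over a field $k$ of characteristic zero. The coordinates of the bracket $[x,y]$ generate a subring of the polynomial ring $k[\g\times\g]$. For $\g=\mathfrak{sl}_2$ this is a classical ring of invariants, and hence a direct summand. We prove that it is a direct summand for every $\g$, by integrating over a variety of commuting nilpotent pairs. As an application, we show that the commutator map of a connected semisimple algebraic group over $k$ is pure. It follows that over any commutative $\Q$-algebra, a matrix of trace zero becomes an additive commutator, and a matrix of determinant one becomes a multiplicative commutator, over some commutative extension ring. We also show that both statements fail in every positive characteristic and for every size $n\ge 2$.
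\end{abstract}

\maketitle


\section{Introduction}\label{introduction}

A finite dimensional Lie algebra $\g$ and an affine algebraic group $G$ over a field $k$ come with the commutator maps
\[
  \mu\colon\g\times\g\to\g,\quad(x,y)\mapsto[x,y]
\]
and
\[
  c\colon G\times G\to G,\quad(a,b)\mapsto aba^{-1}b^{-1}.
\]
Their images on points with values in a field have been understood for a long time. Shoda \cite{Sh} and Albert and Muckenhoupt \cite{AM} proved that a matrix of trace zero over a field is a commutator. Both maps are surjective for complex semisimple $\g$ and $G$ by Brown \cite{Br} and by Pasiencier and Wang \cite{PW}, and the case of compact semisimple groups is due to Got\^o \cite{Go}.

The picture over commutative rings is different. A matrix of trace zero is a commutator over a principal ideal ring \cite{St}, and is a sum of two commutators over any ring \cite{Me}. However, Lissner \cite{Li} found matrices of trace zero over polynomial rings which are not commutators, and further examples are in \cite{Me,RR,Su}. These examples do not tell whether the missing solutions can be adjoined to the ring. In what follows, all rings of coefficients are commutative.

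\begin{question}
  \label{question}
  Let $M$ be an $n\times n$ matrix of trace zero over a ring $S$. Is there a ring $S'$ containing $S$ such that $M=XY-YX$ for some $n\times n$ matrices $X,Y$ over $S'$?
\end{question}

We make no claim to the question itself, which we recall in connection with the names of Bergman and Hochster, although we cannot point to a printed source. It can be read in two ways.

The first reading belongs to elimination theory. The universal candidate for $S'$ is $S[X,Y]/(XY-YX-M)$, and the issue is whether $S$ injects into it. So a positive answer for all $S$ and $M$ means that the equation $XY-YX=M$, together with any relations in $S$, never forces a new relation in $S$.

The second reading belongs to the theory of pure subrings \cite{HR}. A ring homomorphism $A\to B$ is \emph{pure} if $E\to E\otimes_AB$ is injective for every $A$-module $E$, and it is \emph{split} if it has an $A$-linear retraction. Split homomorphisms are pure. We use the same words for the corresponding morphism of affine schemes. By considering the square zero extensions $A\oplus E$, one sees that $A\to B$ is pure if and only if $S\to S\otimes_AB$ is injective for every $A$-algebra $S$. Thus Question \ref{question} asks if the entries of the commutator of two generic matrices generate a pure subring of the polynomial ring.

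For $n=2$ the answer is classical. The entries of the commutator are then, up to sign, the maximal minors of a generic $2\times 3$ matrix, and these generate the ring of invariants of $\SL_2$. In characteristic zero the Reynolds operator is a retraction, while in positive characteristic the subring is not pure. This is the setting of a well-known example of Hochster on local cohomology. See \cite{LSW} for an integral form of that example, and \cite{HJPS} for the determination of purity for all classical rings of invariants.

To our knowledge, the question has not been answered for any $n\ge 3$, and the usual sources of purity are not available. The invariants of $\SL_2$ on $\g\times\g$ form a much larger ring as soon as $\g$ has rank $r\ge 2$. Moreover, the commuting variety $\mu^{-1}(0)$ is irreducible of dimension $\dim\g+r$ by Richardson \cite{Ri}. So $\mu$ is not flat at any point of $\mu^{-1}(0)$, and no closed subvariety of $\g\times\g$ is finite and surjective over $\g$. Our main result is:

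\begin{theorem}
  \label{main 1}
  Let $\g$ be a semisimple Lie algebra over a field $k$ of characteristic zero. Then the map
  \[
    \mu^*\colon k[\g]\to k[\g\times\g]
  \]
  is split.
\end{theorem}

The retraction is given by an integral. We move a variety of commuting nilpotent pairs by a real linear map, so that $\mu$ sends it properly onto a real form of $\g$, and we average polynomials over the fibers. The point is that these averages are again polynomials.

Theorem \ref{main 1}, applied to centralizers, controls the singularities of the map $c$. This yields its multiplicative counterpart.

\begin{theorem}
  \label{main 2}
  Let $G$ be a connected semisimple algebraic group over a field $k$ of characteristic zero. Then the map
  \[
    c^*\colon k[G]\to k[G\times G]
  \]
  is pure.
\end{theorem}

The use of analysis in the proofs reflects a real restriction, as neither theorem survives reduction modulo a prime, however large.

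\begin{theorem}
  \label{main 3}
  Let $k$ be a field of characteristic $p>0$, let $n\ge 2$, and put $D=n^2-1$.
  \begin{enumerate}
    \item Let $M$ be the $n\times n$ matrix of trace zero over
    \[
      S=k[m_1,\ldots,m_D]/(m_1^{2p},\ldots,m_D^{2p})
    \]
    whose entries away from the position $(n,n)$ are $m_1,\ldots,m_D$. Then $M$ is not of the form $XY-YX$ over any ring containing $S$.

    \item The map $c^*\colon k[\SL_n]\to k[\SL_n\times\SL_n]$ is not pure.
  \end{enumerate}
\end{theorem}

Together, the three theorems settle Question \ref{question} and its multiplicative version for every base ring.

\begin{corollary}
  \label{matrices}
  For a ring $k$ and $n\ge 2$, the following are equivalent.
  \begin{enumerate}
    \item The ring $k$ is a $\Q$-algebra.

    \item For every $k$-algebra $S$, each $M\in\mathfrak{sl}_n(S)$ equals $XY-YX$ for some matrices $X,Y$ over a ring containing $S$.

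    \item For every $k$-algebra $S$, each $M\in\SL_n(S)$ equals $XYX^{-1}Y^{-1}$ for some $X,Y\in\SL_n(S')$, where $S'$ is a ring containing $S$.
  \end{enumerate}
\end{corollary}

We add two comments. A ring whose additive group is torsion free embeds in a $\Q$-algebra, so Question \ref{question} has a positive answer for all such rings. If $S$ is itself a $\Q$-algebra, then Theorem \ref{main 1} gives more: $S$ is a direct summand of the $S$-module $S[X,Y]/(XY-YX-M)$.


\section{The map $\Phi$}\label{the map}

Throughout this section, $\g$ is a complex semisimple Lie algebra of dimension $D>0$ with Killing form $\langle\,,\rangle$ and compact real form $\kk$. Put $\p=i\kk$, and let $x\mapsto x^*$ be the antilinear involution of $\g$ whose fixed space is $\p$. Then
\[
  [x,y]^*=[y^*,x^*]
\]
and $|x|^2=\langle x,x^*\rangle$ defines a Hermitian norm. For $\mathfrak{sl}_n$ we may take $x^*$ to be the conjugate transpose. We consider the map
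\[
  \Phi\colon\g\times\g\to\p,\quad(x,y)\mapsto[x,x^*]+[y,y^*]
\]
which is, up to a scalar, the moment map for the action of $\kk$. The aim of this section is to exhibit a cycle on which $\Phi$ is proper and can be identified with the map $\mu$.

We fix an orthonormal basis of $\p$. It gives complex coordinates $x_j,y_j$ on $\g\times\g$, in which $*$ is complex conjugation. Let
\[
  \omega=\sum_{j=1}^Ddx_j\wedge dy_j,\qquad\kappa=\frac{i}{2}\sum_{j=1}^D(dx_j\wedge d\bar{x}_j+dy_j\wedge d\bar{y}_j)
\]
be the holomorphic symplectic form and the K\"ahler form. Let $\mathcal{N}\subset\g$ be the orbit of regular nilpotent elements, put
\[
  \Lambda^\circ=\{(x,y)\in\mathcal{N}\times\g\mid[x,y]=0\}
\]
and let $\Lambda$ be the closure of $\Lambda^\circ$ in $\g\times\g$. It is one of the components of the nilpotent commuting variety studied by Premet \cite{Pr}, but we only need the following elementary properties.

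\begin{lemma}
  \label{Lagrangian}
  The variety $\Lambda$ is an irreducible cone of complex dimension $D$, and $\omega$ restricts to zero on $\Lambda^\circ$.
\end{lemma}

\begin{proof}
  The centralizer of $x\in\mathcal{N}$ is the orthogonal complement of $[\g,x]=T_x\mathcal{N}$ for the Killing form. So $\Lambda^\circ$ is the conormal bundle of $\mathcal{N}$, which is smooth and irreducible of dimension $D$. It is stable under non-zero scalars because $\mathcal{N}$ is. The form $\sum_jy_jdx_j$ vanishes on a conormal bundle, and its exterior derivative is $-\omega$.
\end{proof}

\begin{lemma}
  \label{proper}
  There is $\epsilon>0$ such that
  \[
    |\Phi(x,y)|\ge\epsilon(|x|^2+|y|^2)
  \]
  for all $(x,y)\in\Lambda$.
\end{lemma}

\begin{proof}
  Choose a Cartan subalgebra stable under $*$ and a system of positive roots, and let $\mathfrak{n}$ be the sum of the positive root spaces. Let $h\in\p$ be the element of the Cartan subalgebra on which every simple root takes the value $1$. The root spaces are mutually orthogonal for the Hermitian form, so for $x\in\mathfrak{n}$ we have
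  \[
    \langle h,[x,x^*]\rangle=\langle[h,x],x^*\rangle\ge|x|^2.
  \]
  Hence the inequality holds on $\mathfrak{n}\times\mathfrak{n}$ with $\epsilon=1/|h|$.

  Both sides are invariant under the compact adjoint group, which is transitive on Borel subalgebras. So for $(x,y)\in\Lambda^\circ$ we may assume $x\in\mathfrak{n}$. The centralizer of a regular nilpotent element of $\mathfrak{n}$ lies in $\mathfrak{n}$ by \cite{Ko}, and thus $y\in\mathfrak{n}$ as well. This proves the inequality on $\Lambda^\circ$, and it extends to $\Lambda$ by continuity.
\end{proof}

A complex Lagrangian submanifold of a hyperk\"ahler manifold becomes special Lagrangian, in the sense of \cite{HL}, after a rotation of the complex structure; see \cite{Hi}. We write out the linear instance of this principle which we will use. Define a real linear map
\[
  \rho\colon\g\times\g\to\g\times\g,\quad(x,y)\mapsto(x+y^*,x^*-y)
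\]
and a holomorphic volume form with constant coefficients
\[
  \Omega=\frac{1}{D!}\left(\frac{i}{2}\,\omega\right)^D.
\]
Let $\vol$ denote the Riemannian volume form of $\Lambda^\circ$.

\begin{lemma}
  \label{rotation}
  On $\Lambda^\circ$ we have $\mu\circ\rho=\Phi$ and $\rho^*\Omega=\vol$.
\end{lemma}

\begin{proof}
  Expanding the bracket gives
  \[
    [x+y^*,x^*-y]=\Phi(x,y)-[x,y]+[x,y]^*
  \]
  which proves the first equality. We also have
  \[
    \rho^*\omega=\sum_{j=1}^D(dx_j+d\bar{y}_j)\wedge(d\bar{x}_j-dy_j)=-2i\kappa-\omega-\bar{\omega}.
  \]
  So by Lemma \ref{Lagrangian}, $\rho^*\Omega$ restricts to $\kappa^D/D!$ on $\Lambda^\circ$. This is the volume form of any $D$-dimensional complex submanifold.
\end{proof}

We write $\int_\Lambda$ for integration over $\Lambda^\circ$, which has full measure in the smooth locus of $\Lambda$. Lelong's theorem \cite{Le} states that the smooth locus of a closed analytic set of pure dimension has finite volume in each compact subset of the ambient space, and that integration over it is a closed current. Since $\Lambda$ is a cone, its part in the ball of radius $R$ about the origin therefore has volume $CR^{2D}$ for a constant $0<C<\infty$.

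Let us call a smooth form on $\g\times\g$ \emph{rapidly decreasing along $\Lambda$} if its coefficients at $v\in\Lambda$ are $O(|v|^{-N})$ for every $N$ as $|v|\to\infty$.

\begin{lemma}
  \label{Stokes}
  Let $\beta$ be a smooth $(2D-1)$-form on $\g\times\g$. If $\beta$ and $d\beta$ are rapidly decreasing along $\Lambda$, then $\int_\Lambda d\beta=0$.
\end{lemma}

\begin{proof}
  Take a compactly supported smooth function $\chi$ which equals $1$ near the origin, and put $\chi_R(v)=\chi(v/R)$. By Lelong's theorem,
  \[
    0=\int_\Lambda d(\chi_R\beta)=\int_\Lambda\chi_R\,d\beta+\int_\Lambda d\chi_R\wedge\beta.
  \]
  The volume of $\Lambda$ grows polynomially, so as $R\to\infty$ the first integral on the right tends to $\int_\Lambda d\beta$ and the second tends to zero.
\end{proof}


\section{Characteristic zero}\label{characteristic zero}

This section contains the proofs of Theorems \ref{main 1} and \ref{main 2}. For the first we push measures on $\Lambda$ forward by $\Phi$. For the second we use a local normal form of the map $c$ to reduce to the first.


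\subsection{Fiber integrals}

We keep the notation of Section \ref{the map}. For a polynomial $f\in\C[\g\times\g]$ and a Schwartz function $\varphi$ on $\p$, put
\[
  T_f(\varphi)=\int_\Lambda(f\circ\rho)\,(\varphi\circ\Phi)\,\vol.
\]
By Lemma \ref{proper} and the polynomial growth of volume, the integral converges and $T_f$ is a tempered distribution on $\p$. We identify $\C[\g]$ with the ring of complex valued polynomial functions on $\p$, and write $dm$ for the Lebesgue measure on $\p$. Fourier transforms of holomorphic forms over unbounded cycles, as in the next proof, are familiar from Rossmann's character formulas \cite{Ro}.

\begin{proposition}
  \label{polynomial}
  For each $f\in\C[\g\times\g]$, there is a unique $P_f\in\C[\g]$ such that $T_f=P_f\,dm$.
\end{proposition}

\begin{proof}
  A tempered distribution is a polynomial if its Fourier transform is supported at the origin. So it suffices to prove $T_f(\widehat{\psi})=0$ for every compactly supported smooth function $\psi$ on $\p\setminus\{0\}$, where
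  \[
    \widehat{\psi}(m)=\int_\p\psi(z)e^{i\langle z,m\rangle}dz.
  \]
  This formula defines an entire function of $m\in\g$, whose restriction to $\p$ is a Schwartz function. By Lemma \ref{rotation},
  \begin{equation}
    \label{T}
    T_f(\widehat{\psi})=\int_\Lambda\rho^*\bigl(f\cdot(\widehat{\psi}\circ\mu)\,\Omega\bigr).
  \end{equation}

  We construct a primitive of the holomorphic form in \eqref{T}. For $z\in\p\setminus\{0\}$, let $\partial_z$ be the constant holomorphic vector field on $\g\times\g$ in the direction $(z,0)$, and let $\iota_z$ be the contraction with it. The invariance of the Killing form gives
  \begin{equation}
    \label{phase}
    \partial_z\langle z,[x,y]\rangle=\langle z,[z,y]\rangle=0.
  \end{equation}
  Since $\langle z,z\rangle>0$, we can define
  \[
    F_z(x,y)=\int_0^{\langle x,z\rangle/\langle z,z\rangle}f(x-sz,y)\,ds.
  \]
  This is a polynomial in $(x,y)$ of degree at most $\deg f+1$, with coefficients depending smoothly on $z$, and differentiation shows $\partial_zF_z=f$. Then by \eqref{phase},
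  \[
    d\bigl(F_z\,e^{i\langle z,[x,y]\rangle}\,\iota_z\Omega\bigr)=f\,e^{i\langle z,[x,y]\rangle}\,\Omega.
  \]
  Consequently the holomorphic form
  \[
    \eta=\int_\p\psi(z)\bigl(F_z\,e^{i\langle z,[x,y]\rangle}\,\iota_z\Omega\bigr)dz
  \]
  on $\g\times\g$ satisfies $d\eta=f\cdot(\widehat{\psi}\circ\mu)\,\Omega$.

  Expanding $F_z$ in monomials, we see that each coefficient of $\eta$ and of $d\eta$ is a finite sum of functions $q\cdot(\widehat{\theta}\circ\mu)$, where $q$ is a polynomial and $\theta$ is a compactly supported smooth function on $\p$. For $v\in\Lambda$, the point $\mu(\rho(v))=\Phi(v)$ lies in $\p$ and has norm at least $\epsilon|v|^2$ by Lemma \ref{proper}. So $\rho^*\eta$ and $\rho^*d\eta$ are rapidly decreasing along $\Lambda$. Thus the integral \eqref{T} is zero by Lemma \ref{Stokes}.
\end{proof}

The distribution $T_1$ is the Duistermaat--Heckman measure \cite{DH} of the singular cone $\Lambda$. It turns out to be uniform.

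\begin{proposition}
  \label{Lebesgue}
  The polynomial $P_1$ is a positive constant.
\end{proposition}

\begin{proof}
  By definition, $T_1$ is the image of the volume measure of $\Lambda$ under $\Phi$, so it is a non-zero positive measure. The cone $\Lambda$ has real dimension $2D$, and $\Phi$ is homogeneous of degree two for real scalars. Hence $T_1(tE)=t^DT_1(E)$ for every bounded Borel set $E\subset\p$ and every $t>0$. The measure $dm$ scales in the same way because $\p$ has real dimension $D$. It follows that $P_1(tm)=P_1(m)$ for all $t>0$, and so $P_1$ is constant.
\end{proof}


\subsection{Proof of Theorem \ref{main 1}}

The two propositions provide the retraction over $\C$, and the general case follows by changing the field.

\begin{proof}
  [Proof of Theorem \ref{main 1}]
  We may assume $\g\ne 0$. Suppose first that $k=\C$. For $a\in\C[\g]$ and $f\in\C[\g\times\g]$, Lemma \ref{rotation} gives $T_{\mu^*(a)f}=aT_f$. Then by Propositions \ref{polynomial} and \ref{Lebesgue}, the map
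  \[
    \C[\g\times\g]\to\C[\g],\quad f\mapsto P_f/P_1
  \]
  is $\C[\g]$-linear and sends $1$ to $1$. So it is a retraction of $\mu^*$.

  Next, let $k\subset k'$ be any field extension. A homomorphism $A\to B$ of $k$-algebras is split if and only if $A\otimes_kk'\to B\otimes_kk'$ is split. Indeed, a retraction over $k$ extends to $k'$, and a retraction over $k'$ can be restricted to $B$ and composed with the map $A\otimes_kk'\to A$ given by a $k$-linear retraction $k'\to k$. Over an algebraic closure of $k$, the Lie algebra $\g$ is obtained by extension of scalars from a split semisimple Lie algebra over $\Q$. So we can pass from $\C$ to $\Q$, then to the algebraic closure of $k$, and finally to $k$.
\end{proof}


\subsection{Proof of Theorem \ref{main 2}}

Until the end of the proof, $G$ is a simply connected complex algebraic group with simple Lie algebra $\g$, and $K$ is a maximal compact subgroup with Lie algebra $\kk$. We say that $c$ is \emph{split at} $g\in G$ if there is $u\in c^{-1}(g)$ such that the map of completed local rings
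\[
  \OO_{G,g}\to\OO_{G\times G,u}
\]
is split. This depends only on the conjugacy class of $g$.

\begin{lemma}
  \label{local}
  If $c$ is split at every semisimple element, then $c$ is pure.
\end{lemma}

\begin{proof}
  Put $A=\C[G]$ and $B=\C[G\times G]$, with $G$ acting by conjugation. The action on $B$ is locally finite, so $B$ is the directed union of its finitely generated $G$-stable $A$-submodules $E$ containing $1$. It is enough to show that each $A\to E$ has a retraction, or equivalently that the ideal
  \[
    J=\{\lambda(1)\mid\lambda\in\Hom_A(E,A)\}
  \]
  is the whole of $A$. As $E$ is finitely presented and $\OO_{G,g}$ is flat over $A$, we have
  \[
    J\OO_{G,g}=\{\lambda(1)\mid\lambda\in\Hom_A(E,\OO_{G,g})\}.
  \]
  The right side contains $1$ whenever $c$ is split at $g$. So the zero set of $J$ is a closed subset of $G$, stable under conjugation, with no semisimple element. The closure of every conjugacy class contains a semisimple element, and hence this zero set is empty.
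\end{proof}

For semisimple elements which are not conjugate into $K$, we find a smooth point by Got\^o's construction \cite{Go} with a Coxeter element.

\begin{lemma}
  \label{non-compact}
  If $g\in G$ is semisimple and not conjugate to an element of $K$, then $c$ is split at $g$.
\end{lemma}

\begin{proof}
  We may assume that $g$ lies in the complexification $T$ of a maximal torus of $K$. Let $\mathfrak{t}$ be the Lie algebra of $T$, and define $\ell\in\mathfrak{t}$ by $\alpha(\ell)=\log|\alpha(g)|$ for all roots $\alpha$. Then $\ell\ne 0$ by assumption.

  Let $w$ be a Coxeter element of the Weyl group, and let $N$ be its order. By \cite[Chapter V, \S6]{Bo} and \cite{Ko}, $w$ has no non-zero fixed vector in $\mathfrak{t}$, and its eigenspace for $e^{2\pi i/N}$ is a line on which no root vanishes. The projection $\pi$ onto this line along the other eigenspaces is a polynomial in $w$. The Weyl group acts irreducibly on $\mathfrak{t}$, so after conjugating $g$ we may assume $\pi(\ell)\ne 0$. Then no root vanishes on all the vectors $w^j\ell$. In particular, every orbit of $w$ on the roots contains a root $\alpha$ with $\alpha(g)\ne 1$.

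  Let $a$ be an element of the normalizer of $T$ representing $w$. The endomorphism $b\mapsto w(b)b^{-1}$ of $T$ is surjective, so $c(a,b)=g$ for some $b\in T$. Suppose that $x\in\g$ is fixed by $a$ and $b$, and hence by $g$. The roots for which $x$ has a non-zero component form a $w$-stable set of roots which are trivial on $g$, so there are none. Thus $x$ is a $w$-fixed vector of $\mathfrak{t}$, and $x=0$.

  Up to translations, the differential of $c$ at $(a,b)$ is
  \[
    (\xi,\zeta)\mapsto(\Ad(b^{-1})-1)\xi+(1-\Ad(a^{-1}))\zeta.
  \]
  The orthogonal complement of its image is the space of vectors fixed by $a$ and $b$. Hence $c$ is smooth at $(a,b)$. Then $\OO_{G\times G,(a,b)}$ is a power series ring over $\OO_{G,g}$, and the claim follows.
\end{proof}

Over elements of $K$, the map $c$ is modeled on moment maps of linear actions. Recall that the moment map $\mu_V\colon V\to\h^*$ of a symplectic representation $(V,\omega_V)$ of a Lie algebra $\h$ is given by $\mu_V(v)(\xi)=\frac{1}{2}\omega_V(\xi v,v)$. The next lemma is where Theorem \ref{main 1} enters.

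\begin{lemma}
  \label{linear}
  Let $\h=\s\oplus\cc$ be a complex reductive Lie algebra with $\s$ semisimple and $\cc$ the center, and let $V$ be a completely reducible symplectic representation of $\h$. Suppose that every simple ideal of $\s$ occurs in $V$ as a subrepresentation and that $\cc$ acts faithfully. Then $\mu_V$ is split.
\end{lemma}

\begin{proof}
  A simple ideal $\s_j$ is an irreducible representation carrying an invariant symmetric form. So its isotypic component in $V$ is $\s_j\otimes U_j$ for a non-zero symplectic vector space $U_j$, and this component is orthogonal to the others. Choosing a symplectic plane in each $U_j$, we get an orthogonal decomposition
  \[
    V=(\s\oplus\s)\oplus V'
  \]
  in which $\cc$ acts faithfully on $V'$. Identify $\s^*$ with $\s$ by the Killing form, and let $\mu_1\colon V'\to\s$ and $\mu_2\colon V'\to\cc^*$ be the components of $\mu_{V'}$. Then
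  \[
    \mu_V(x,y,v)=([x,y]+\mu_1(v),\mu_2(v)).
  \]
  Thus $\mu_V$ is the composite
  \[
    \s\times\s\times V'\xrightarrow{\mu\times 1}\s\times V'\xrightarrow{\cong}\s\times V'\xrightarrow{1\times\mu_2}\s\times\cc^*
  \]
  whose middle map is $(m,v)\mapsto(m+\mu_1(v),v)$.

  The first map is split by Theorem \ref{main 1}. In a symplectic basis of weight vectors of $V'$ with coordinates $p_j,q_j$, we have $\mu_2=\sum_jp_jq_j\chi_j$, where the weights $\chi_j$ span $\cc^*$. Setting all $q_j=1$, we see that $\mu_2$ has a polynomial section. So the last map is split too, and a composite of split morphisms is split.
\end{proof}

Now fix $g\in K$, and let $Z\subset K$ be its centralizer, with Lie algebra $\z$. For $u=(a,b)\in K\times K$ with $c(u)=g$, let $H\subset Z$ be the centralizer of $a$ and $b$ in $K$, and let $\h$ be its Lie algebra.

\begin{lemma}
  \label{point}
  The point $u$ can be chosen so that the center of $\h$ acts faithfully on $\kk/\z$.
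\end{lemma}

\begin{proof}
  There is at least one point $u$ by \cite{Go}. The kernel of the action of $\z$ on $\kk/\z\cong\z^\perp$ is an ideal of $\z$ commuting with $\z^\perp$, so it is an ideal of $\kk$. If $g$ is not central, this ideal is proper and therefore zero, and any $u$ will do.

  Let $g$ be central, and choose $u=(a,b)$ with $\dim\h$ maximal. We show that $\h$ has trivial center. Otherwise, the center is the Lie algebra of a non-trivial torus $C\subset H$. Since $g$ is central, $\Ad(a)$, $\Ad(b)$ and $\Ad(C)$ are commuting unitary operators on $\g$. They have a common eigenvector $x$ on which $C$ acts by a non-trivial character. This character maps $C$ onto the unit circle, so there are $s,t\in C$ such that $as$ and $bt$ fix $x$. We still have $c(as,bt)=g$, and both $as$ and $bt$ fix $\h\otimes\C$, which does not contain $x$. This contradicts the maximality of $\dim\h$.
\end{proof}

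We recall two results from symplectic geometry, identifying the Lie algebras with their duals by an invariant inner product on $\kk$.
\begin{enumerate}
  \item (Alekseev, Malkin and Meinrenken \cite[Sections 3, 6 and 7]{AMM}.) The map $c\colon K\times K\to K$ is a group valued moment map. By the cross-section theorem and the exponential correspondence for such maps, if $U$ is a small $Z$-invariant neighborhood of $0$ in $\z$, then $Y=c^{-1}(g\exp U)$ is a submanifold of $K\times K$ with a $Z$-invariant symplectic form for which $\log(g^{-1}c)$ is a moment map.

  \item (Guillemin and Sternberg \cite{GS}, Marle \cite{Ma}.) Let $u$ be a point of a Hamiltonian $Z$-manifold with moment zero and stabilizer $H$, and let $\mathfrak{q}$ be the orthogonal complement of $\h$ in $\z$. Then there is a real symplectic representation $V$ of $H$ such that an invariant neighborhood of $u$ is equivariantly diffeomorphic to a neighborhood of $[1,0,0]$ in $Z\times_H(\mathfrak{q}\times V)$, with moment map
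  \[
    [z,\nu,v]\mapsto\Ad(z)(\nu+\mu_V(v)).
  \]
\end{enumerate}

\begin{proposition}
  \label{compact}
  The map $c$ is split at every $g\in K$.
\end{proposition}

\begin{proof}
  Take $u$ as in Lemma \ref{point}, and apply (2) to the manifold $Y$ in (1). By equivariance, $c$ is transverse to the slice $g\exp U$. So as representations of $H$,
  \[
    \kk\oplus\kk\cong T_u(K\times K)\cong\kk/\z\oplus T_uY\cong\kk/\z\oplus\mathfrak{q}\oplus\mathfrak{q}\oplus V.
  \]
  Since $\kk\cong\kk/\z\oplus\mathfrak{q}\oplus\h$, we get
  \[
    V\cong\h\oplus\h\oplus\kk/\z.
  \]
  Hence Lemma \ref{linear} applies to the complexifications of $\h$ and $V$, and $\mu_V^*$ has a retraction on complex valued polynomials. As $\mu_V$ is homogeneous of degree two, we may replace the retraction by its homogeneous component which sends degree $2j$ to degree $j$ and kills odd degrees. It then extends to formal power series, also in the presence of further variables.

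  The map
  \[
    \z^\perp\times\mathfrak{q}\times\h\to K,\quad(\xi,\nu,\zeta)\mapsto e^\xi ge^{\nu+\zeta}e^{-\xi}
  \]
  is a coordinate chart around $g$. Define a germ of a smooth map by
  \[
    \sigma\colon\z^\perp\times\mathfrak{q}\times V\to K\times K,\quad(\xi,\nu,v)\mapsto e^\xi\cdot[1,\nu,v].
  \]
  Then $\sigma(0)=u$, and in the above chart
  \[
    c\circ\sigma(\xi,\nu,v)=(\xi,\nu,\mu_V(v)).
  \]
  Since $G$ is the complexification of $K$, the rings $\OO_{G,g}$ and $\OO_{G\times G,u}$ are the rings of Taylor series of complex valued smooth functions on $K$ at $g$ and on $K\times K$ at $u$. So the Taylor series of $\sigma$ gives a factorization
  \[
    \C[[\xi,\nu,\zeta]]=\OO_{G,g}\xrightarrow{c^*}\OO_{G\times G,u}\xrightarrow{\sigma^*}\C[[\xi,\nu,v]]
  \]
  of the substitution $\zeta\mapsto\mu_V(v)$. We have seen that this substitution has a retraction, and its composite with $\sigma^*$ is a retraction of $c^*$.
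\end{proof}

\begin{proof}
  [Proof of Theorem \ref{main 2}]
  For $G$ as in this subsection, the theorem follows from Lemmas \ref{local} and \ref{non-compact} and Proposition \ref{compact}. Pure morphisms are stable under base change and composition, and hence under products. This covers all simply connected semisimple groups over $\C$.

  For a general connected semisimple group $G$ over $\C$, let $\pi\colon\widetilde{G}\to G$ be its universal cover, and let $\tilde{c}$ be the commutator map of $\widetilde{G}$. The map $\pi$ is faithfully flat, so $\pi\circ\tilde{c}=c\circ(\pi\times\pi)$ is pure. Therefore $c$ is pure.

  Finally, purity is both preserved and detected by extensions of the ground field. A connected semisimple group over an algebraically closed field of characteristic zero is defined over $\Q$, so the case of a general field $k$ follows as in the proof of Theorem \ref{main 1}.
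\end{proof}


\section{Positive characteristic}\label{positive characteristic}

We now turn to Theorem \ref{main 3}, which rests on one relation between the entries of a commutator. Let $n\ge 2$ and $D=n^2-1$, and let $X$ and $Y$ be $n\times n$ matrices of indeterminates over $\F_p$. Denote by $f_1,\ldots,f_D$ the entries of $XY-YX$ away from the position $(n,n)$, and put $F=f_1\cdots f_D$.

\begin{lemma}
  \label{relation}
  In $\F_p[X,Y]$, we have
  \[
    F^{2p-1}\in(f_1^{2p},\ldots,f_D^{2p}).
  \]
\end{lemma}

\begin{proof}
  Subtracting a scalar matrix from $X$ does not change the commutator, so we may assume $X_{nn}=0$. If $f_a$ is the $(i,j)$ entry of $XY-YX$, put $x_a=X_{ji}$. Then the identity $\mathrm{tr}(X(XY-YX))=0$ reads $\sum_ax_af_a=0$. Raising it to the $p$-th power and multiplying by $\prod_{b\ne a}f_b^p$, we obtain
  \begin{equation}
    \label{syzygy}
    x_a^pF^p\in(f_1^{2p},\ldots,f_D^{2p})
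  \end{equation}
  for every $a$.

  The $f_a$ are linear forms in $x_1,\ldots,x_D$ with coefficients in $\F_p[Y]$, and they have the non-zero common root $X=Y-Y_{nn}I$. So over the field $\F_p(Y)$ they span a space of dimension $e\le D-1$, say with basis $l_1,\ldots,l_e$. Then $F^{p-1}$ is a form of degree $D(p-1)>e(p-1)$ in $l_1,\ldots,l_e$, so each of its monomials is divisible by some $l_j^p$. Hence
  \begin{equation}
    \label{Frobenius}
    F^{p-1}\in(x_1^p,\ldots,x_D^p)
  \end{equation}
  over $\F_p(Y)$. As this ideal is generated by monomials, \eqref{Frobenius} also holds over $\F_p[Y]$. Multiplying it by $F^p$ and using \eqref{syzygy} gives the lemma.
\end{proof}

\begin{proof}
  [Proof of Theorem \ref{main 3}]
  (1) Suppose that $M$ is a commutator over an $S$-algebra $S'$. Then there is a homomorphism $\F_p[X,Y]\to S'$ sending each $f_a$ to the image of $m_a$. By Lemma \ref{relation}, the non-zero element $(m_1\cdots m_D)^{2p-1}$ of $S$ maps to zero in $S'$. So $S\to S'$ is not injective.

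  (2) Put $A=k[\SL_n]$ and $B=k[\SL_n\times\SL_n]$, and let $\m\subset A$ be the ideal of the identity matrix. Since
  \[
    XYX^{-1}Y^{-1}-I=(XY-YX)X^{-1}Y^{-1}
  \]
  we have $\m B=(f_1,\ldots,f_D)B$. So the local cohomology module $H^D_\m(B)$ is generated by the \v{C}ech classes $[1/F^q]$, where $q$ runs over the powers of $p$. Raising the relation of Lemma \ref{relation} to the $q$-th power shows that $F^{(2p-1)q}$ lies in $(f_1^{2pq},\ldots,f_D^{2pq})$. Hence
  \[
    [1/F^q]=[F^{(2p-1)q}/F^{2pq}]=0
  \]
  and $H^D_\m(B)=0$.

  On the other hand, $A_\m$ has dimension $D$. So $H^D_\m(A)\ne 0$, and the functor $H^D_\m$ is right exact, which gives $H^D_\m(B)=H^D_\m(A)\otimes_AB$. Thus $H^D_\m(A)\to H^D_\m(A)\otimes_AB$ is not injective, and $c^*$ is not pure.
\end{proof}

\begin{proof}
  [Proof of Corollary \ref{matrices}]
  Suppose that $k$ is a $\Q$-algebra. A matrix $M$ as in (2) or (3) makes $S$ an algebra over $A=\Q[\mathfrak{sl}_n]$ or $A=\Q[\SL_n]$, respectively. Let $A\to B$ be the map $\mu^*$ or $c^*$ accordingly. Then $M$ is a commutator over $S'=S\otimes_AB$, and $S\to S'$ is injective by Theorem \ref{main 1} or Theorem \ref{main 2}.

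  If $k$ is not a $\Q$-algebra, then it has a residue field of positive characteristic. Theorem \ref{main 3} over that field shows that (2) and (3) both fail, where for (3) we use the characterization of purity by algebras given in Section \ref{introduction}.
\end{proof}


\end{document}
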